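# The logarithmic threshold for uniqueness in nonlocal ergodic Bellman equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ergodic Bellman equation in $\mathbb R^d$ for stable-like operators of order $\sigma\in(1,2)$ with drift, under a Foster–Lyapunov condition. Biswas and Khan proved existence and uniqueness for Hölder coefficients subject to growth restrictions. We remove those restrictions, allow merely continuous drifts and costs, and allow kernels with modulus of continuity $o(1/\log(1/t))$, which is weaker than the Dini condition. This is optimal up to iterated logarithms: with modulus $(\log\log(1/t))^2/\log(1/t)$, there can be a whole interval of ergodic constants. We also prove uniqueness for Isaacs equations with $\frac12$-Hölder kernels. Finally, we construct a uniformly elliptic stable-like operator, uniformly continuous in the space variable, whose martingale problem is ill posed.

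## 1. Introduction

### Setting

Fix $d\ge1$ and $\sigma=2s\in(1,2)$. Write $d\nu=|y|^{-d-\sigma}dy$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\delta u(x,y)=u(x+y)+u(x-y)-2u(x)$. Let $\mathcal X$ be the space of continuous functions with $\|u\|_*=\int|u|\langle x\rangle^{-d-\sigma}dx<\infty$. For $\tau=(\tau_1,\tau_2)$ in a product of index sets, put
$$I_\tau u(x)=\int\delta u(x,y)\,k_\tau(x,y)\,d\nu,\qquad L_\tau=I_\tau+b_\tau\cdot\nabla,\qquad F[u]=\inf_{\tau_1}\sup_{\tau_2}(L_\tau u+g_\tau).$$
This is an *Isaacs* operator. It is a *Bellman* operator if $\tau_2$ takes only one value. We assume throughout:

**(H)** The kernels are Borel, even in $y$, and satisfy $0<\kappa_0\le k_\tau\le\kappa_1$. The families $\{k_\tau(\cdot,y)\}$, $\{b_\tau\}$, $\{g_\tau\}$ are uniformly bounded and equicontinuous on compact sets.

**(L)** There are $k_0>0$ and nonnegative functions $V\in C^2\cap\mathcal X$ and $h\in C(\mathbb R^d)$, both tending to $\infty$ at infinity, such that $\sup_\tau L_\tau V\le k_0-h$ and $\bar g:=\sup_\tau|g_\tau|=o(h)$ at infinity.

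Set
$$\varrho_R(t)=\sup\{|k_\tau(x,y)-k_\tau(x',y)|:\ x,x'\in B_R,\ |x-x'|\le t,\ \text{all }\tau,y\}.$$
Let $o(V)$ be the set of $u\in\mathcal X$ with $u/V\to0$ at infinity. The ergodic problem, understood in the viscosity sense, is
$$F[u]=\lambda\ \text{ in }\mathbb R^d,\qquad u(0)=0,\qquad (u,\lambda)\in o(V)\times\mathbb R.\tag{EP}$$

### Previous results

Biswas and Khan [3, Theorem 1.1] proved that (EP) has a unique solution for Bellman operators. Besides (L), they assume uniform continuity of the kernels (their (A4)), local Hölder continuity of $k_\tau,b_\tau,g_\tau$ (their (A5)), and growth conditions on $V,b_\tau,g_\tau$ (their (A3)).

Condition (A3) forces $|b_\tau|^{1/(\sigma-1)}\langle x\rangle^{-d-\sigma}$ to be integrable. It therefore excludes $b=-|x|x$ for every $\sigma$, and it excludes the Ornstein–Uhlenbeck drift $b=-x$ when $\sigma\le(1+\sqrt5)/2$. Their uniqueness proof uses classical regularity [18], and they note that it does not apply to Isaacs equations. The later paper [4] treats a different problem, with a coercive cost and a superlinear Hamiltonian.

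For general $x$-dependent kernels, the best related results I know assume Dini continuity, $\int_0^1\varrho(t)\,dt/t<\infty$:

- Classical regularity for Bellman equations with Dini data is due to Dong and Zhang [10] and Dong, Jin and Zhang [9].
- The linear martingale problem is well posed for Dini kernels (Jin [13]; see also Bass and Tang [2]).
- Ryu [17] proves linear $H^\sigma_p$ estimates for Dini kernels and shows that such regularity can fail for uniformly continuous kernels.

Comparison principles without concavity appear in [8, 12, 15], under power-type continuity or optimal transport conditions. I know of no earlier example of non-uniqueness for uniformly elliptic kernels that are uniformly continuous in $x$.

### New results

**Theorem 1.** *Under (H) and (L), problem (EP) has a solution $(u,\lambda^*)$. It is unique if one of the following holds for every $R$:*

- **(B)** *$F$ is a Bellman operator and $\varrho_R(t)\log(1/t)\to0$ as $t\to0$.*
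- **(I)** *$F$ is an Isaacs operator and $\varrho_R(t)=O(\sqrt t)$.*

*More precisely, in either case let $v\in o(V)$ satisfy $F[v]\ge\lambda\ge\lambda^*$ or $F[v]\le\lambda\le\lambda^*$. Then $\lambda=\lambda^*$ and $v-u$ is constant. Under (B), moreover, $u\in C^{1,\sigma-1}_{\rm loc}$.*

Every Dini modulus satisfies (B), because $\varrho(t)\log(1/t)\le2\int_t^{\sqrt t}\varrho(r)\,dr/r$. So does the non-Dini modulus $1/(\log\frac1t\,\log\log\frac1t)$. For bounded costs, both drifts mentioned above are covered, with $V=\langle x\rangle$.

**Theorem 2.** *Let $b(x)=-x/\langle x\rangle$ and $V=\langle x\rangle^\gamma$, where $1<\gamma<\sigma$. In each of the following two classes there is an operator, with drift $b$, a smooth periodic cost $g$ independent of $\tau$, and kernels $\frac14\le k_\tau\le\frac74$, for which (H) and (L) hold and (EP) has a solution for every $\lambda\in[-\frac12,\frac12]$:*

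- **(a)** *Bellman operators with $\displaystyle\sup_R\varrho_R(t)\le C\,\frac{(\log\log(1/t))^2}{\log(1/t)}$ for small $t$;*
- **(b)** *linear operators with $\displaystyle\sup_R\varrho_R(t)\le C\Big(\frac{\log\log(1/t)}{\log(1/t)}\Big)^{1/2}$ for small $t$.*

These examples satisfy every hypothesis of [3, Theorem 1.1] except Hölder continuity of the kernel.

**Corollary 3.** *Let $I$ be the integral part of the operator in Theorem 2(b). From every starting point, the martingale problem for $(I,C_b^2)$ has more than one solution.*

Thus the Stroock–Varadhan uniqueness theorem for continuous, uniformly elliptic coefficients [21] does not extend to stable-like operators.

For Bellman equations with moduli $(\log\frac1t)^{-\beta}$, uniqueness holds when $\beta>1$ and can fail when $\beta<1$. I do not settle the remaining window between (B) and Theorem 2(a), which includes $\beta=1$. I also do not determine the exact thresholds for linear or Isaacs operators.

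**Sources of ideas.** Section 4 uses Serra's blow-up scheme [18] and the observation that second differences of solutions of concave equations are subsolutions [7]. Deriving comparison from the regularity of one solution follows Mou and Święch [15], and coupling the jump measures follows Guillen, Mou and Święch [12]. The hierarchy in Section 6 is inspired by Bramson and Kalikow [5]. Obtaining non-uniqueness from two approximations of one operator goes back to Nadirashvili [16].

## 2. Tools

All sub- and supersolutions belong to $\mathcal X$, and all right-hand sides $f$ are continuous. We use four known facts.

**(P) Pointwise evaluation** [6, Lemma 3.3]. Suppose $F[u]\ge f$ and $\varphi\in C^2$ touches $u$ locally from above at $x$. Then $\delta u(x,\cdot)\in L^1(\nu)$, and the inequality holds at $x$ with $\nabla u(x)$ replaced by $\nabla\varphi(x)$.

Indeed, $(\delta u)^+$ is integrable. Testing on $B_r(x)$ bounds $\int_{|y|\ge r}(\delta u)^-d\nu$ independently of $r$, and we let $r\to0$. Conversely, these pointwise inequalities imply the viscosity inequality. The same statements hold for supersolutions.

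**(S) Stability** [1, 6]. Viscosity solutions pass to the limit if the solutions converge locally uniformly and in $\|\cdot\|_*$, the right-hand sides converge locally uniformly, and the kernels converge uniformly.

**(D) Dirichlet problem** [14, Corollary 5.7]. For every ball $B$ and $\alpha>0$, there is $w\in C(\mathbb R^d)$ with $F[w]=\alpha w$ in $B$ and $w=0$ outside $B$.

**(E) Gradient estimate** [3, Theorem 5.1]. If $F[u]=f$ in $B_{R+3}$, then
$$\|u\|_{C^1(B_R)}\le C_R\big(1+\|f\|_{L^\infty(B_{R+3})}+\|u\|_{L^\infty(B_{R+3})}+\|u\|_*\big).$$
The constant depends only on $d,\sigma,R,\kappa_0,\kappa_1$, the local bounds in (H), and $\varrho_{R+3}$. The cited theorem is a $C^{1,\gamma}$ estimate for bounded solutions of Isaacs equations. To obtain (E), apply it to $\chi u$, where $\chi\in C_c^\infty(B_{R+3})$ equals $1$ on $B_{R+2}$, and absorb $I_\tau[(1-\chi)u]-f$ into $g_\tau$.

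We also note that at a global maximum point $z$ of a function $\psi$,
$$\sup_\tau I_\tau\psi(z)\le-2\kappa_0\int\big(\psi(z)-\psi(z+y)\big)\,d\nu.\tag{1}$$

## 3. Existence

For $\eta\in(0,1]$, put $\Gamma_\eta=\bar g+\eta(k_0-h)$. By (L), this function is bounded above and tends to $-\infty$ at infinity.

**Lemma 4.** *Let $F_j$ and $F$ satisfy (H) and (L) with the same $b_\tau,g_\tau,V,h,k_0,\kappa_0,\kappa_1$ and with common moduli of continuity. Assume the kernels of $F_j$ converge uniformly to those of $F$. Suppose*
$$F_j[v_j]=\alpha_jv_j+\lambda_j,\qquad v_j\in o(V),\qquad v_j(0)=0,$$
*where $\alpha_j\in[0,1]$ and $\alpha_j\to0$. Then a subsequence of $(v_j,\lambda_j)$ converges to a solution of (EP) for $F$.*

*Proof.* Drop the index $j$. The function $\psi=v-\eta V$ attains its maximum at some $z$, and $v(z)\ge\psi(0)\ge-V(0)$. By (P) and (1),
$$\lambda-V(0)+2\kappa_0\int\big(\psi(z)-\psi(z+y)\big)\,d\nu\le\Gamma_\eta(z).\tag{2}$$
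Taking $\eta=1$ bounds $\lambda$ above. The same argument at a minimum of $v+V$ bounds $\lambda$ below.

Now (2) confines $z$ to a compact set depending only on $\eta$, and bounds the integral by a constant $C_\eta$. Restrict the integral to $z+y\in B_1$. If $\bar v$ is the mean of $v$ over $B_1$, this gives $v-\eta V\le\bar v+C_\eta$ everywhere. Symmetrically, $v+\eta V\ge\bar v-C_\eta$. Evaluating at $0$ bounds $\bar v$. Hence
$$|v_j|\le\eta V+C_\eta\qquad\text{for all }j\text{ and all }\eta\in(0,1].$$
By (E) and dominated convergence, a subsequence converges locally uniformly and in $\|\cdot\|_*$. The limit lies in $o(V)$, and (S) applies. ∎

To prove existence, fix $\alpha\in(0,1]$ and let $w_j$ be given by (D) on $B_j$. A positive maximum of $w_j-\eta V$ is attained at some $z\in B_j$, where $\alpha w_j(z)\le\Gamma_\eta(z)$. Together with the symmetric bound, this gives
$$|w_j|\le\eta V+\alpha^{-1}\sup\Gamma_\eta^+.$$
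By (E) and (S), a subsequence converges to some $w^\alpha\in o(V)$ with $F[w^\alpha]=\alpha w^\alpha$ in $\mathbb R^d$. Lemma 4, applied to $(w^\alpha-w^\alpha(0),\alpha w^\alpha(0))$ as $\alpha\to0$, yields a solution of (EP).

## 4. Regularity below the Dini condition

**Proposition 5.** *Assume (B), and let $u\in\mathcal X$ solve $F[u]=\lambda$. Then $|\delta u(x,y)|\le C_R|y|^\sigma$ for $|x|\le R$ and $|y|\le1$.*

By the second-difference characterization of Hölder spaces [19, Chapter V, §4], this says that $u\in C^{1,\sigma-1}_{\rm loc}$.

*Proof.* **Step 1: localization.** Fix $0\le\chi\in C_c^\infty$ and put $\bar u=\chi u$. By (E), $\bar u$ is Lipschitz. We have $\delta\bar u=\chi(x)\delta u+E$, where
$$E(x,y)=(\chi(x+y)-\chi(x))u(x+y)+(\chi(x-y)-\chi(x))u(x-y).$$
Since $u$ is locally Lipschitz, $|E|\le C|y|^2$ for $|y|\le1$. As $u\in\mathcal X$, it follows that $\sup_x\int|E|\,d\nu<\infty$.

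Compose the kernels, in the variable $x$, with the projection onto a closed ball containing $\operatorname{supp}\chi$. They then have a global modulus $\varrho$ with $\varrho(t)\log(1/t)\to0$. For some constant $K$,
$$-K\le\inf_\tau I_\tau\bar u\le K\quad\text{in }\mathbb R^d\text{ in the viscosity sense.}$$
Where $\chi(x)=0$, this follows from $\delta\bar u=E$. Where $\chi(x)>0$, a test function $\varphi$ for $\bar u$ gives the test function $\varphi/\chi$ for $u$, and we use (P) and (E).

**Step 2: blow-up.** The numbers
$$\Theta_m=\sup_{x,\ y\ne0}\frac{|\delta\bar u(x,y)|}{|y|^\sigma+|y|/m}$$
are finite and nondecreasing in $m$. It suffices to show that they are bounded, so suppose $\Theta_m\to\infty$.

Choose $(z_m,y_m)$ at which the quotient is at least $\Theta_m/2$. Put $\rho_m=|y_m|$ and $N_m=\Theta_m(\rho_m^\sigma+\rho_m/m)$. Since $N_m\le8\|\bar u\|_\infty$, we have $\rho_m\to0$. Define
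$$v_m(x)=N_m^{-1}\bar u(z_m+\rho_mx)-\ell_m(x),$$
with affine functions $\ell_m$ chosen below. Write $\Psi(t)=\max(t,t^\sigma)$. For large $m$,
$$|\delta v_m(x,y)|\le\min\{\Psi(|y|),\rho_m^{-\sigma}\},\qquad|\delta v_m(0,y_m/\rho_m)|\ge\tfrac12.\tag{3}$$
Moreover $|\inf_\tau I^m_\tau v_m|\le K/\Theta_m$ in the viscosity sense, where $I_\tau^m$ has kernel $k^m_\tau(x,y)=k_\tau(z_m+\rho_mx,\rho_my)$.

Let $\zeta\ge0$ be an even mollifier supported in $B_1$, and write $v^t=v*\zeta_t$ for mollification at scale $t$. Since $\zeta$ and $D^2\zeta$ are even and $\int D^2\zeta=0$, (3) gives
$$|v_m^t-v_m|\le\Psi(t),\qquad|D^2v_m^t|\le C\Psi(t)/t^2.\tag{4}$$
By interpolation, $|\nabla v_m^{2t}-\nabla v_m^t|\le C\Psi(t)/t$.

Choose $\ell_m$ so that $v_m^1(0)=0$ and $\nabla v_m^1(0)=0$. For $|x|\le R=2^j$, $j\ge0$, summing over dyadic scales gives
$$|\nabla v_m^1(x)|\le2\|\nabla v_m^R-\nabla v_m^1\|_\infty+R\|D^2v_m^R\|_\infty\le CR^{\sigma-1}.$$
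Consequently, uniformly for $\xi$ in bounded sets,
$$|v_m(x+\xi)-v_m(x)|\le C\langle x\rangle^{\sigma-1}.\tag{5}$$
Also, $v_m$ is within $2^{-j}$ of $v_m^{2^{-j}}$, whose gradient is at most $C(j+\langle x\rangle^{\sigma-1})$. So the $v_m$ are locally bounded and equicontinuous. A subsequence converges locally uniformly to a function $v$. This limit satisfies $|\delta v|\le\Psi(|y|)$ and (4), and by (3) it is not affine.

**Step 3: an inequality for the limit.** Let $\Pi(a)=\kappa_1a^+-\kappa_0a^-$, a subadditive function. We claim:

$(*)$ *If $w=v(\cdot+\xi_1)+v(\cdot+\xi_2)-2v$ is touched locally from above at $x_0$ by $\varphi\in C^2$, then $\int\Pi(\delta w(x_0,y))\,d\nu\ge0$.*

We may assume that $x_0$ is the strict maximum of $w-\varphi$ on $\overline B_{2r}(x_0)$. Put $t_m=1/\log(1/\rho_m)$ and $\varepsilon_m=t_m^{(2-\sigma)/2}$. Maximize
$$v_m(x_1)+v_m(x_2)-2v_m(x)-\varphi(x)-\varepsilon_m^{-1}\sum_{i=1}^2|x_i-x-\xi_i|^2$$
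over $x\in\overline B_{2r}(x_0)$ and $x_i\in\overline B_{2r}(x_0+\xi_i)$. The maximizers, still denoted $(x,x_1,x_2)$, converge to $(x_0,x_0+\xi_1,x_0+\xi_2)$.

Set $D_m(y)=\delta v_m(x_1,y)+\delta v_m(x_2,y)-2\delta v_m(x,y)$. Moving one point, or all three, by $\pm y$ shows that for $|y|\le r$,
$$\delta v_m(x_i,y)\le C|y|^2/\varepsilon_m,\qquad\delta v_m(x,y)\ge-C|y|^2/\varepsilon_m,\qquad D_m(y)\le C|y|^2.$$
Choose $\tau_m$ almost optimal in the supersolution inequality at $x$. Because the operator is an infimum, the subsolution inequalities at $x_1$ and $x_2$ hold for this same $\tau_m$. Since $t_m^{2-\sigma}/\varepsilon_m\to0$, we obtain
$$\int_{|y|\ge t_m}\Big(\sum_{i=1}^2\delta v_m(x_i,y)\,k^m_{\tau_m}(x_i,y)-2\delta v_m(x,y)\,k^m_{\tau_m}(x,y)\Big)d\nu\ge-o(1).$$
By (3), $\int_{|y|\ge t_m}|\delta v_m|\,d\nu\le C\log(1/\rho_m)$. Hence replacing $x_i$ by $x$ in the kernels costs at most $C\varrho(C\rho_m)\log(1/\rho_m)$, which tends to $0$. Therefore
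$$\int_{|y|\ge t_m}\Pi(D_m)\,d\nu\ge-o(1).$$
Now $D_m\to\delta w(x_0,\cdot)$ pointwise. By (5) and the bound for $|y|\le r$, we have $D_m\le C\min(|y|^2,|y|^{\sigma-1})\in L^1(\nu)$. Fatou's lemma proves $(*)$.

**Step 4: $v$ is concave.** Fix $\xi$ and let $w=\delta v(\cdot,\xi)$, a bounded function. Let $x_\eta$ maximize $\psi=w-\eta\langle\cdot\rangle$. Since $\sigma>1$, we have $\sup_x\int|\delta\langle\cdot\rangle(x,y)|\,d\nu<\infty$. As $\delta\psi(x_\eta,\cdot)\le0$, the claim $(*)$ and subadditivity give $\int|\delta\psi(x_\eta,y)|\,d\nu\le C\eta$. The same bound then holds for $\delta w(x_\eta,\cdot)$.

For fixed $R\ge1$, it follows from this and (4) that
$$w(x_\eta)\le w^R(x_\eta)+C_R\eta\le C|\xi|^2R^{\sigma-2}+C_R\eta.$$
As $\eta\to0$, $w(x_\eta)\to\sup w$. Letting $R\to\infty$ afterwards gives $w\le0$. Thus $v$ is concave.

**Step 5: $v$ is affine.** By Alexandrov's theorem, $v$ has a second-order expansion at almost every point. After translating and subtracting a tangent plane, we may assume that $0$ is such a point and that $v\le v(0)=0$. Put
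$$a(x,y)=-\delta v(x,y)\ge0,\qquad S(R)=\sup_{B_R}|v|,\qquad s_\infty=\limsup_{R\to\infty}R^{-\sigma}S(R).$$
Since $|v(y)|\le a(0,y)\le\Psi(|y|)$, we have $s_\infty\le1$.

For almost every $x$, apply $(*)$ at $x$ with $\xi_1=\xi_2=-x$. This yields $\int\Pi(a(x,y)-a(0,y))\,d\nu\ge0$, and so
$$\kappa_0\int_{|y|<R}a(0,y)\,d\nu\le\kappa_1\int_{|y|<R}a(x,y)\,d\nu+\kappa_1\int_{|y|\ge R}|a(x,y)-a(0,y)|\,d\nu.$$
Average this against $\zeta_R(x)\,dx$. For $|y|<R$, moving the second difference onto $\zeta_R$ gives
$$\int a(x,y)\zeta_R(x)\,dx\le C|y|^2R^{-2}S(2R).$$
For $|x|\le R\le|y|$, the Lipschitz bound for concave functions gives $|a(x,y)-a(0,y)|\le CR\,S(3|y|)/|y|$. Hence
$$\int_{|y|<R}|v|\,d\nu\le CR^{-\sigma}S(2R)+CR\int_R^\infty S(3t)\,t^{-2-\sigma}dt.$$
Letting $R\to\infty$, we get
$$\int|v|\,d\nu\le Cs_\infty<\infty.\tag{6}$$
The convex function $|v|$ is bounded at $x$ by its mean over $B_{|x|/2}(x)$. Therefore
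$$|v(x)|\le C|x|^\sigma\int_{|y|\ge|x|/2}|v|\,d\nu=o(|x|^\sigma).$$
So $s_\infty=0$, and (6) gives $v\equiv0$. This contradicts Step 2. ∎

## 5. Uniqueness

**Lemma 6.** *Assume (B) or (I). Let $F[u]\ge\lambda_1$ and $F[v]\le\lambda_2$, where at least one of the two holds as an equation. If $\varphi\in C^2$ touches $w=u-v$ locally from above at $x_0$, then $\delta w(x_0,\cdot)\in L^1(\nu)$ and*
$$\sup_\tau\big(I_\tau w(x_0)+b_\tau(x_0)\cdot\nabla\varphi(x_0)\big)\ge\lambda_1-\lambda_2.$$

*Proof.* We may assume that the maximum of $w-\varphi$ is strict on $\overline B_{2r_0}(x_0)$, with $r_0\le1$. Let $(x,x')$ maximize
$$u(x)-v(x')-\varphi(x)-|x-x'|^2/\varepsilon$$
over pairs of points in this ball. Then $x,x'\to x_0$ as $\varepsilon\to0$. By (E), one of $u,v$ is locally Lipschitz. Comparing with $(x',x')$ or $(x,x)$ accordingly gives $|x-x'|\le C\varepsilon$. Comparing with $(x\pm y,x'\pm y')$ gives, for small $\varepsilon$,
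$$\delta u(x,y)-\delta v(x',y')\le C|y|^2+2|y-y'|^2/\varepsilon\qquad(|y|,|y'|\le r_0).\tag{7}$$
The vector $2(x-x')/\varepsilon$ is bounded. So (P) and the equicontinuity of $b_\tau,g_\tau$ give
$$\lambda_1-\lambda_2\le\sup_\tau\big(I_\tau u(x)-I_\tau v(x')+b_\tau(x_0)\cdot\nabla\varphi(x_0)\big)+o(1).\tag{8}$$

Fix $r\le r_0$, and let $J_\tau$ be the contribution of $\{|y|<r\}$ to $I_\tau u(x)-I_\tau v(x')$. We claim that
$$\limsup_{\varepsilon\to0}\ \sup_\tau J_\tau\le Cr^{2-\sigma},\tag{9}$$
with $C$ independent of $r$.

*Under (B).* Put $t=\varepsilon^{2/(2-\sigma)}$. By (7) with $y=0$ or $y'=0$, the region $|y|<t$ contributes at most $Ct^{2-\sigma}/\varepsilon=C\varepsilon$.

On $t\le|y|<r$, use (7) with $y'=y$, and place the difference of the two kernels on whichever of $u,v$ is a solution. By Proposition 5, this region contributes at most $Cr^{2-\sigma}+C\varrho_R(C\varepsilon)\log(1/t)$, for a fixed large $R$. The last term tends to $0$.

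*Under (I).* For a unit vector $e$ and $0<t<r$, define $t'\in(0,r)$ by
$$\int_{t'}^rk_\tau(x',\rho e)\,\rho^{-1-\sigma}d\rho=\int_t^rk_\tau(x,\rho e)\,\rho^{-1-\sigma}d\rho.$$
On $B_r$, the map $y=te\mapsto y'=t'e$ pushes $k_\tau(x,\cdot)\,d\nu$ forward to $k_\tau(x',\cdot)\,d\nu$. The two kernels differ by at most $C\sqrt\varepsilon$, so $\kappa_0|t'^{-\sigma}-t^{-\sigma}|\le C\sqrt\varepsilon\,t^{-\sigma}$. Hence $|y-y'|\le C\sqrt\varepsilon\,|y|$ for small $\varepsilon$. Integrating (7) against $k_\tau(x,y)\,d\nu$ proves (9).

On $\{|y|\ge r\}$ we can pass to the limit uniformly in $\tau$, because translations are continuous in $\|\cdot\|_*$. Thus (8) and (9) give
$$\lambda_1-\lambda_2\le\sup_\tau\Big(\int_{|y|\ge r}\delta w(x_0,y)\,k_\tau(x_0,y)\,d\nu+b_\tau(x_0)\cdot\nabla\varphi(x_0)\Big)+Cr^{2-\sigma}.$$
Let $r\to0$, as in (P). ∎

**Proof of Theorem 1.** Existence and regularity were proved in Sections 3 and 4. Let $w=v-u$ if $F[v]\ge\lambda\ge\lambda^*$, and let $w=u-v$ in the other case. For $\eta>0$, the function $\psi_\eta=w-\eta V$ has a global maximum point $z_\eta$. Lemma 6 and (1) give
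$$|\lambda-\lambda^*|+2\kappa_0\int|\psi_\eta(z_\eta)-\psi_\eta(z_\eta+y)|\,d\nu\le\eta\,(k_0-h(z_\eta))\le\eta k_0.$$
In particular $h(z_\eta)\le k_0$, so $z_\eta\to z$ along some sequence $\eta\to0$. By Fatou's lemma, $\lambda=\lambda^*$ and $\int|w(z)-w(z+y)|\,d\nu=0$. Hence $w$ is constant. Every solution of (EP) falls under one of the two cases, so uniqueness follows. ∎

## 6. The counterexamples

We group the jump sizes into blocks of scales. In block $n$, a change of size $\varepsilon_n$ in the kernel will change the effective value of a bounded function $f_n$ by an amount of order one. The function $f_n$ in turn perturbs the kernel in block $n-1$. A sign chosen at arbitrarily small scales thereby reaches the ergodic constant.

### 6.1 One block

Let $N=2^n$. A *strategy* is a map $p:\{\pm1\}^N\to\mathbb R^N$ of the form
$$p_l(r)=\beta_l(r_1,\dots,r_{l-1})\,r_l.$$
Write $|p|_1=\sum_l|p_l|$. We treat the two cases of Theorem 2 together.

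**Case (a).** Let $W=4096n$ and
$$\mathcal A=\Big\{A\in[-\tfrac12,\tfrac12]^N:\ \sum_{l\le m}|A_l|\le\frac{m+W}4\ \text{ for all }m\le N\Big\}.$$
Set
$$G(r,p)=\max_{A\in\mathcal A}A\cdot p,\qquad H(p)=\sum_lp_l-G(r,p)=\min_{A\in\mathcal A}\sum_l(1-A_l)p_l,\qquad\varepsilon=\frac{4W}N.$$
Here $G$ does not depend on $r$, $G\ge|p|_1/4$, and $H$ is increasing in each coordinate.

**Case (b).** Set $G(r,p)=\sum_lr_lp_l$, $H(p)=\sum_lp_l$ and $\varepsilon=2/\sqrt N$.

**Lemma 7.** *There is an absolute constant $K\ge1$ such that, for all large $n$, there are $f:\{\pm1\}^N\to[-4,4]$ and strategies $p^+,p^-$ satisfying, for all $r$,*
$$\pm\big(H(p^\pm)+f\big)+\varepsilon G(r,p^\pm)\ge1,\qquad\varepsilon|p^\pm|_1\le K.\tag{10}$$
*In case (b), the coefficients $\beta_l$ of both strategies are nonnegative.*

*Proof in case (b).* Let $f=-2\operatorname{sgn}\sum_l r_l$. For $t=\pm\varepsilon$, take independent signs $r_l$ with mean $-t$. Chebyshev's inequality gives $\pm\mathbb Ef\ge1$. The martingale decomposition of $-f$ reads
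$$\mathbb Ef-f=\sum_l\beta_l(r_1,\dots,r_{l-1})\,(r_l+t).$$
Here $2\beta_l$ is the change in $\mathbb E[-f\mid r_1,\dots,r_l]$ when $r_l$ changes from $-1$ to $1$. Monotonicity of $f$ and the usual bound on binomial point probabilities give $0\le\beta_l\le C(N-l+1)^{-1/2}$. For $p_l^\pm=\beta_lr_l$ we therefore have $H+tG+f=\mathbb Ef$ and $|p^\pm|_1\le C\sqrt N$. This proves (10).

*Proof in case (a).* We define a process $X$, a stopping time $T$ and a probability on $\{\pm1\}^N$ recursively. Let $X_j=0$ for $j\le0$, and write $Z_j=(X_j-X_{j-W})/W$. For $l\le T$, give $r_l$ the conditional mean
$$m_l=\tfrac14-Z_{l-1},\qquad\text{and set}\qquad X_l=X_{l-1}+r_l-m_l.$$
Let $T$ be the first $l\le N$ such that $|X_l-X_j|>W/16$ for some $j\in[l-W,l)$. If there is no such $l$, let $T=N$. After time $T$ the signs are fair, and $X_j=X_T$ for all $j\ge T$.

The increments of $X$ are at most $2$ in absolute value. Hence, on every path,
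$$|X_i-X_j|\le W/8\quad\text{if }|i-j|\le W,\qquad\text{and so}\qquad|Z_j|\le\tfrac18.\tag{11}$$
In particular $|m_l|<1$, the probability is well defined, and $X$ is a martingale. Azuma's inequality and a union bound give
$$\mathbb P(T<N)\le2NWe^{-W/2048}\le\tfrac14$$
for large $n$. Define $f=4$ on $\{T<N\}$ and $f=-4$ on $\{T=N\}$. Then $\mathbb Ef\le-2$.

*The strategy $p^+$.* Let $p_l^+=(8/W)\,r_l\mathbf 1_{\{l\le T\}}$, so that $\varepsilon|p^+|_1\le32$. Telescoping and (11) give
$$\sum_{l\le T}r_l-\frac T4=X_T-\sum_{j=0}^{T-1}Z_j=\frac1W\sum_{j=T-W}^{T-1}(X_T-X_j)\ge-\frac W8.$$
By the definition of $\mathcal A$, $G(r,p^+)\le(8/W)(T+W)/4$. Hence $H(p^+)\ge-3$. If $T<N$, then $H+f\ge1$. If $T=N$, then $\varepsilon G\ge\varepsilon|p^+|_1/4=8$, so $H+f+\varepsilon G\ge1$. This proves (10) for $p^+$.

*The strategy $p^-$.* Define
$$\alpha_l=\mathbf 1_{\{l\le T\}}\big(\tfrac14-Z_{l-1}+Z_{l-1+W}\big).$$
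By (11), $0\le\alpha_l\le\frac12$. For $m\le T$,
$$\sum_{l\le m}\alpha_l=\frac m4+\sum_{j=m}^{m+W-1}Z_j-\sum_{j=0}^{W-1}Z_j\le\frac{m+W}4.$$
Thus $(r_l\alpha_l)_l\in\mathcal A$ for every $r$. The numbers $\alpha_l$ depend on future signs. This is allowed, because the minimum defining $H$ is taken separately for each $r$. Since $X$ is a martingale,
$$\mathbb E[r_l-\alpha_l\mid r_1,\dots,r_{l-1}]=0.$$

Consider the linear map sending a strategy $q=(\beta_lr_l)_l$ to the function
$$\sum_l(1-r_l\alpha_l)q_l=\sum_l\beta_l(r_l-\alpha_l).$$
Its values have mean zero. It is injective: if $q\ne0$, take the least $l$ with $\beta_l\not\equiv0$ and a history at which $\beta_l\ne0$, and continue that history so that every $q_j\ge0$. The sum is then positive.

The space of strategies and the space of mean-zero functions both have dimension $2^N-1$. So some strategy $q$ is mapped to $\mathbb Ef-f$. For this strategy,
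$$H(q)+f\le-2,\qquad H(q)\le2.\tag{12}$$

Truncate $q$ as follows: $p_l^-$ has the sign of $q_l$, and
$$\sum_{j\le l}|p_j^-|=\min\Big(\sum_{j\le l}|q_j|,\ 32/\varepsilon\Big).$$
Since $|q_l|$ depends only on $r_1,\dots,r_{l-1}$, this is a strategy. If $p^-(r)=q(r)$, then (10) follows from (12).

Otherwise $\varepsilon G(r,p^-)\ge8$. Let $l$ be the first index at which $p^-(r)$ and $q(r)$ differ. Choose $\tilde r$ agreeing with $r$ before $l$ and such that $q_j(\tilde r)\ge0$ for all $j\ge l$. Then $p^-(r)\le q(\tilde r)$ coordinatewise, so $H(p^-(r))\le2$. Hence $H+f-\varepsilon G\le2+4-8=-2$, which proves (10). ∎

### 6.2 Linking the blocks

Fix a large $n_0$ such that $\varepsilon_n\le\frac18$ for $n\ge n_0$, and put $l_0=2^{n_0}$. In this subsection and the next, constants do not depend on $n_0$ or on the parameter $M$ below.

For $n\ge n_0$, apply Lemma 7 on the index set $\mathcal J_n=\{2^n,\dots,2^{n+1}-1\}$, and give the resulting objects the subscript $n$. Extend $f_n$ and the coefficients of $p_n^\pm$ multilinearly to $r_l\in[-1,1]$. A multilinear extension is an average of its values at the vertices, so $|f_n|\le4$ and $\varepsilon_n|p_n^\pm|_1\le K$ still hold. Also $G_n(r,p_n^\pm)\ge0$; in case (b) it equals $\sum\beta_lr_l^2$.

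For $n_0\le M\le\infty$ and $z\in[-1,1]$, put
$$\phi_n=f_{n+1}(r)\ \ (n<M),\qquad\phi_M=z,\qquad\phi_n=0\ \ (n>M).$$
When $M=\infty$, the parameter $z$ plays no role. For $l\in\mathcal J_n$, define
$$c_l=1-(1-\varepsilon_n\phi_n)A_l\ \text{ in case (a)},\qquad c_l=1+\varepsilon_n\phi_nr_l\ \text{ in case (b)}.\tag{13}$$
In case (a) the control is $\tau=(A_l)\in\prod_n\mathcal A_n$. In case (b) there is no control. In both cases $\frac14\le c_l\le\frac74$. For finitely supported $p$, set
$$\mathcal H^{M,z}(r,p)=f_{n_0}+\inf_\tau\sum_lc_lp_l=f_{n_0}+\sum_n\Big(H_n(p|_{\mathcal J_n})+\varepsilon_n\phi_nG_n(r,p|_{\mathcal J_n})\Big).$$

Fix a sign $\pm$ and define
$$a_{n_0}=1,\qquad a_{n+1}=\varepsilon_na_nG_n(r,p_n^\pm),\qquad P|_{\mathcal J_n}=a_np_n^\pm.$$
Then $0\le a_n\le K^n$, and $P_l$ is $r_l$ times a function of the earlier variables. A superscript $[M]$ will denote restriction to the blocks $n\le M<\infty$. Positive homogeneity and telescoping give
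$$\pm\mathcal H^{M,\pm1}(r,P^{[M]})=1+\sum_{n=n_0}^Ma_n\Big(\pm\big(H_n(p_n^\pm)+f_n\big)+\varepsilon_nG_n(r,p_n^\pm)-1\Big).$$
By (10), the $n$th term is nonnegative if $|r_l|=1$ for all $l\in\mathcal J_n$. It is always at least $-C(2K)^n$. Since $l\ge2^n$ on $\mathcal J_n$, there is an absolute constant $D$ such that
$$\pm\mathcal H^{M,\pm1}(r,P^{[M]})\ge1-\sum_{l_0\le l<2^{M+1}}l^D\,\mathbf 1_{\{|r_l|<1\}}.\tag{14}$$

A multilinear map on $[-1,1]^N$ has Lipschitz constant at most $N$ times its supremum, for the maximum norm. It follows that the supremum and the Lipschitz constant of $P_l$ are bounded by a fixed power of $l$.

Next introduce phases $\theta_l\in\mathbb R/\mathbb Z$, and put
$$r_l=\max\{-1,\min\{1,l^{D+3}\sin2\pi\theta_l\}\},\qquad\psi_l=\big(2-l^{D+3}|\sin2\pi\theta_l|\big)^+.$$
Then $r_l$ has mean zero and $\psi_l\ge\mathbf 1_{\{|r_l|<1\}}$. The mean $\bar\psi_l$ of $\psi_l$ is at most $Cl^{-D-3}$. Define
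$$Q_l=P_l\pm4l^D(\psi_l-\bar\psi_l).$$
Since $\frac14\le c_l\le\frac74$, (14) gives, for all phases,
$$\pm\mathcal H^{M,\pm1}(r,Q^{[M]})\ge1-7\sum_{l\ge l_0}l^D\bar\psi_l\ge1-C/l_0.\tag{15}$$
The function $Q_l$ depends only on $\theta_{l_0},\dots,\theta_l$ and has mean zero in $\theta_l$. Its supremum and its Lipschitz constant are at most $l^{D'}$, for an absolute constant $D'$.

### 6.3 Realization in $\mathbb R^d$

Let $B$ be a large integer depending only on $\sigma$. Put
$$\omega_l=(l!)^{4B},\qquad\rho_l=l^{2B}/\omega_l,\qquad Y_l=\{y:\ \rho_{l+1}\le|y|<\rho_l\}.$$
Substitute $\theta_l=\omega_lx_1$, so that $r_l$, $c_l$ and $Q_l$ become periodic functions of $x$. Write $I_0U=\int\delta U\,d\nu$.

**Lemma 8.** *There are smooth periodic functions $U_l$ such that, for all $x$,*
$$|U_l|+|\nabla U_l|+|I_0U_l-Q_l|+\int_{\mathbb R^d\setminus Y_l}|\delta U_l(x,y)|\,d\nu\le Cl^{-2}.$$

*Proof.* The semigroup $S_t$ generated by $I_0$ is convolution with $t^{-d/\sigma}\pi(t^{-1/\sigma}\cdot)$, where $\pi$ is a smooth stable density. Its derivatives are integrable, and its first moment is finite because $\sigma>1$. Put $\Lambda=l^B$, $t_-=1/(\Lambda\omega_l)$, $t_+=\Lambda/\omega_l$, and
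$$U_l=-\int_{t_-^\sigma}^{t_+^\sigma}S_tQ_l\,dt,\qquad\text{so that}\qquad I_0U_l=S_{t_-^\sigma}Q_l-S_{t_+^\sigma}Q_l.$$
As a function of $x$, $Q_l$ has Lipschitz constant at most $l^{D'}\omega_l$. Hence $|S_{t_-^\sigma}Q_l-Q_l|\le Cl^{D'}/\Lambda$.

Let $\bar Q_l(x)=\int_0^1Q_l(x+te_1/\omega_l)\,dt$. Because $Q_l$ has mean zero in its last phase, $|\bar Q_l|\le l^{D'}\omega_{l-1}/\omega_l=l^{D'}\Lambda^{-4}$. Also
$$|S_{t_+^\sigma}(Q_l-\bar Q_l)|\le\omega_l^{-1}\|\nabla S_{t_+^\sigma}Q_l\|_\infty\le Cl^{D'}/\Lambda.$$
Together these bounds give $|I_0U_l-Q_l|\le Cl^{D'}/\Lambda$.

Integrating $\|D^jS_tQ_l\|_\infty\le Cl^{D'}t^{-j/\sigma}$ for $j=0,1,2$ gives
$$|U_l|\le Cl^{D'}t_+^\sigma,\qquad|\nabla U_l|\le Cl^{D'}t_+^{\sigma-1},\qquad|D^2U_l|\le Cl^{D'}t_-^{\sigma-2}.$$
The annulus $Y_l$ contains $\{t_-/\Lambda\le|y|<\Lambda t_+\}$. So the integral over its complement is at most $Cl^{D'}(\Lambda^{\sigma-2}+\Lambda^{-\sigma})$. Since $t_+\le\Lambda^{-3}$, the lemma follows when $B$ is large. ∎

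Define $k_\tau^{M,z}(x,y)=c_l(x)$ for $y\in Y_l$, $l\ge l_0$, and $k_\tau^{M,z}=1$ for all other $y$. Choose a smooth periodic $g$ with $|g-f_{n_0}|\le1/l_0$. Let $F^{M,z}$ be the operator with these kernels, cost $g$, and drift $b$.

For $M<\infty$ and each sign, put $U^{M,\pm}=\sum_{l_0\le l<2^{M+1}}U_l$. The kernel is constant in $y$ on $Y_l$, so Lemma 8 gives $|I_\tau U_l-c_lQ_l|\le Cl^{-2}$ uniformly in $\tau$. Sum over $l$, use (15), and fix $n_0$ sufficiently large. We obtain
$$F^{M,1}[U^{M,+}]\ge\tfrac12,\qquad F^{M,-1}[U^{M,-}]\le-\tfrac12,\qquad|U^{M,\pm}|\le1.\tag{16}$$
Only the bound $|b|\le1$ was used, so (16) also holds with zero drift.

### 6.4 Proof of Theorem 2

Let $F$ be the operator with $M=\infty$. By (13), the kernels of $F^{M,z}$ differ from those of $F$ by at most $C\varepsilon_M$. For $M<\infty$ they are Lipschitz in $x$, uniformly in $\tau$ and $y$.

*The modulus of continuity.* For $l\in\mathcal J_n$, the function $c_l(x)$ has oscillation at most $C\varepsilon_n$. It involves only the frequencies $\omega_j$ with $j<2^{n+2}$, so its Lipschitz constant is at most $\exp(C_1n2^n)$. All our kernels therefore have the common modulus
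$$\varrho(t)=\sup_n\min\{C\varepsilon_n,\ t\exp(C_1n2^n)\}.$$
Let $\ell=\log(1/t)$ be large. If $C_1n2^n\le\ell/2$, the minimum is at most $\sqrt t$. Otherwise $2^n\ge c\,\ell/\log\ell$. Then $\varepsilon_n\le C(\log\ell)^2/\ell$ in case (a), and $\varepsilon_n\le C(\log\ell/\ell)^{1/2}$ in case (b). These are the stated bounds.

*The Lyapunov condition.* For $V=\langle x\rangle^\gamma$, we have $|\delta V(x,y)|\le C\min(|y|^2,|y|^\gamma)$, so $|I_\tau V|\le C$. Also $b\cdot\nabla V=-\gamma|x|^2\langle x\rangle^{\gamma-3}$. Thus (L) holds for all our operators, with $h=5+\langle x\rangle^{\gamma-1}$ and a common $k_0$.

*The ergodic constants.* For $M<\infty$, Theorem 1 gives $F^{M,z}$ a unique ergodic constant $\lambda^{M,z}$. By (16) and the comparison statement in Theorem 1,
$$\lambda^{M,-1}\le-\tfrac12,\qquad\lambda^{M,1}\ge\tfrac12.$$
Lemma 4 and uniqueness show that $z\mapsto\lambda^{M,z}$ is continuous. Given $\lambda\in[-\frac12,\frac12]$, choose $z_M$ with $\lambda^{M,z_M}=\lambda$. Applying Lemma 4 as $M\to\infty$ produces a solution $(u,\lambda)$ of (EP) for $F$. ∎

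### 6.5 Proof of Corollary 3

Let $I^{M,\pm}$ be the integral part of $F^{M,\pm1}$ in case (b), and fix a starting point. The jump kernels are continuous in $x$ and dominated by $\frac74|y|^{-d-\sigma}$. Hence the martingale problems for $I^{M,\pm}$ have solutions $\mathbb P^{M,\pm}$, and these form a tight family on Skorokhod space [20].

For $\varphi\in C_b^2$, the functions $I^{M,\pm}\varphi$ converge uniformly to the bounded continuous function $I\varphi$. So subsequential limits $\mathbb P^\pm$ solve the martingale problem for $I$ [11, Chapter 4, Lemma 5.1].

Let $X_t$ now denote the coordinate process. Apply the martingale identity to $U^{M,\pm}$ on the time interval $[0,6]$, and use (16) with zero drift. This gives
$$\pm\,\mathbb E^{M,\pm}\int_0^6g(X_t)\,dt\ge3-2=1.$$
The integral is a bounded continuous function of the path, so both inequalities pass to the limit. Therefore $\mathbb P^+\ne\mathbb P^-$. ∎

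## References

1. G. Barles, C. Imbert, *Second-order elliptic integro-differential equations: viscosity solutions' theory revisited*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008).
2. R. F. Bass, H. Tang, *The martingale problem for a class of stable-like processes*, Stochastic Process. Appl. 119 (2009).
3. A. Biswas, S. Khan, *Existence-uniqueness for nonlinear integro-differential equations with drift in $\mathbb R^d$*, SIAM J. Math. Anal. 55 (2023); numbering as in arXiv:2206.13797.
4. A. Biswas, E. Topp, *Nonlocal ergodic control problem in $\mathbb R^d$*, arXiv:2305.19527.
5. M. Bramson, S. Kalikow, *Nonuniqueness in $g$-functions*, Israel J. Math. 84 (1993).
6. L. Caffarelli, L. Silvestre, *Regularity theory for fully nonlinear integro-differential equations*, Comm. Pure Appl. Math. 62 (2009).
7. L. Caffarelli, L. Silvestre, *The Evans–Krylov theorem for nonlocal fully nonlinear equations*, Ann. of Math. 174 (2011).
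8. A. Ciomaga, T. M. Le, O. Ley, E. Topp, *Comparison principle for general nonlocal Hamilton–Jacobi equations with superlinear gradient*, arXiv:2409.11124.
9. H. Dong, T. Jin, H. Zhang, *Dini and Schauder estimates for nonlocal fully nonlinear parabolic equations with drifts*, arXiv:1710.01253.
10. H. Dong, H. Zhang, *Dini estimates for nonlocal fully nonlinear elliptic equations*, arXiv:1612.08310.
11. S. Ethier, T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
12. N. Guillen, C. Mou, A. Święch, *Coupling Lévy measures and comparison principles for viscosity solutions*, arXiv:1805.06955.
13. P. Jin, *Uniqueness in law for stable-like processes of variable order*, arXiv:1802.01151.
14. C. Mou, *Perron's method for nonlocal fully nonlinear equations*, Anal. PDE 10 (2017), 1227–1254.
15. C. Mou, A. Święch, *Uniqueness of viscosity solutions for a class of integro-differential equations*, NoDEA 22 (2015).
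16. N. Nadirashvili, *Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators*, Ann. Scuola Norm. Sup. Pisa 24 (1997).
17. J. Ryu, *Sobolev regularity for nondivergence form nonlocal equations with irregular kernels*, arXiv:2611.20875.
18. J. Serra, *$C^{\sigma+\alpha}$ regularity for concave nonlocal fully nonlinear elliptic equations with rough kernels*, Calc. Var. Partial Differential Equations 54 (2015).
19. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
20. D. W. Stroock, *Diffusion processes associated with Lévy generators*, Z. Wahrsch. Verw. Gebiete 32 (1975).
21. D. W. Stroock, S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
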